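# Axial Charges of $N^*(1535)$ at Finite Density in the General Parity-Doublet Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all in-medium relations among the axial charges of $N$ and $N^*(1535)$ implied by the naive or the mirror assignment at the Hartree level. The non-derivative meson-baryon interaction is arbitrary, and the derivative couplings contain up to two meson fields. The diagonal charges obey a sum rule whose value is 2 in the naive case and 0 in the mirror case, whatever the couplings and the equation of state. Kinetic mixing only widens this gap. Given the vacuum charges, $g_{ANN}$ and $g_{ANN^*}$ alone identify the assignment except along one curve, where they provably cannot. The earlier criterion, suppression versus enhancement of $g_{ANN^*}$, fails in both directions. For Yukawa masses we replace it by a closed formula that also determines the chiral invariant mass. We further obtain the optimal separation between the assignments at every higher order in the meson fields.

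## I. INTRODUCTION

The resonance $N^*(1535)$ is the usual candidate for the chiral partner of the nucleon. A linear sigma model can accommodate it in two ways. In the mirror assignment [1,2] the two baryon fields rotate oppositely under axial transformations, and a chiral invariant mass $m_0$ is allowed. In the naive assignment [3] they rotate alike. Ref. [4] reviews the subject.

Kim, Jido and Oka (KJO) [5] proposed to separate the two possibilities in nuclear matter. After adding derivative couplings to both models, they found numerically that $g_{ANN^*}$ falls with density in the naive model and rises in the mirror model. Their calculation keeps only Yukawa masses and $m_0$, takes one sign of $g_{ANN^*}$, and assumes $g_{AN^*N^*}\simeq-g_{ANN}$ in the mirror case.

Later work calls for a more general treatment. Jaffe, Pirjol and Scardicchio [6] showed that derivative couplings can reproduce any axial charges in the broken phase. A lattice calculation with heavy quarks found $|g_{AN^*N^*}|\lesssim0.2$ [7]. Kummer, Leupold and von Smekal (KLS) [8] introduced kinetic mixing, which is absent from Ref. [5], and studied it mainly in vacuum. Yamazaki and Harada [9] found that the diagonal charges add up to zero in a particular four-nucleon mirror model. The in-medium width of $N^*$ was computed in a mirror model by Suenaga [10], and the two assignments have been compared through vacuum decays [11] and through correlator mixing in matter [12]. To our knowledge, no criterion has been given that holds for a general meson-baryon interaction.

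In this work we give such criteria and determine their limits. They rest on the regularity of the Lagrangian at $\sigma=\boldsymbol\pi=0$, which constrains how the charges depend on the condensate even though it does not constrain their vacuum values.

Section II gives the general Lagrangian. Sections III and IV derive the complete sets of relations for the two assignments. Section V compares them. All numbers quoted are evaluations of closed formulas.

## II. General Form of the Lagrangian

Consider $n$ spin-$\frac12$ isodoublets $\chi_i$. We multiply each negative-parity field by $\gamma_5$, so that negative parity appears as a negative mass eigenvalue. With $S_+=LP_L+RP_R$ and $S_-=RP_L+LP_R$, the chiral transformations are

$$
\chi_i\to S_{X_i}\chi_i ,\qquad \Phi_\pm\equiv\sigma\pm i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi\to S_\mp\Phi_\pm S_\pm^{-1}. \tag{1}
$$

Here $X_i=+1$ for a standard field and $-1$ for a mirror field. We write $X={\rm diag}(X_i)$ and $\nu={\rm tr}\,X$. For $\chi=(N_1,\gamma_5N_2)$ the naive assignment has $X=1$ and $\nu=2$. The mirror assignment has $X=\rho_3$ and $\nu=0$, where $\rho_i$ are Pauli matrices on the doublet index.

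We allow every baryon bilinear with at most one derivative that is smooth in $(\sigma,\boldsymbol\pi)$ and invariant under Eq. (1), parity and charge conjugation. External fields $v_\mu,a_\mu$ make the symmetry local. As in Ref. [5], the medium is treated in the Hartree approximation, so it changes the mean field $\sigma_0$ and may add a common vector potential. We put

$$x=\sigma_0/f_\pi ,\qquad s=x^2 .$$

A local chiral rotation sets $\boldsymbol\pi=0$ and moves the pion into $v_\mu$ and $a_\mu$ [13]. Lorentz invariance, isospin and parity then leave

$$
{\cal L}=\frac i2\left(\bar\psi Z\gamma^\mu D_\mu\psi-D_\mu\bar\psi Z\gamma^\mu\psi\right)-\bar\psi{\cal M}\psi+\bar\psi K\gamma^\mu\gamma_5a_\mu\psi+i\bar\psi B\gamma^\mu\psi\,\partial_\mu x , \tag{2}
$$

with $D_\mu=\partial_\mu-iv_\mu$. The coefficients are matrix functions of $x$. Hermiticity and charge conjugation make $Z$, ${\cal M}$ and $K$ real symmetric, and we require $Z>0$. The last term vanishes in uniform matter. A term of degree $k$ in $x$ comes from an operator with $k$ meson fields.

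The assignment enters as follows. The transformation $(L,R)=(-1,1)$ leaves $v_\mu$ and $a_\mu$ fixed and sends $\sigma\to-\sigma$, $\chi\to X\gamma_5\chi$. Also, when the meson fields vanish, $a_\mu$ appears only in the covariant derivative $\partial_\mu-iv_\mu-iX\gamma_5a_\mu$ of $\chi$. Normalizing $Z(0)=1$, we obtain

$$
Z(-x)=XZ(x)X,\quad K(-x)=XK(x)X,\quad {\cal M}(-x)=-X{\cal M}(x)X,\quad K(0)=X. \tag{3}
$$

There are no further conditions. To see this, consider the invariants

$$
\begin{aligned}
X_i=X_j=\epsilon:&\quad \bar\chi_i\Phi_\epsilon\chi_j,\quad i\bar\chi_i\gamma^\mu D_\mu\chi_j,\quad i\bar\chi_i\gamma^\mu\Phi_{-\epsilon}(D_\mu\Phi_\epsilon)\chi_j ,\\
-X_i=X_j=\epsilon:&\quad \bar\chi_i\chi_j,\quad i\bar\chi_i\gamma^\mu\Phi_\epsilon D_\mu\chi_j,\quad i\bar\chi_i\gamma^\mu(D_\mu\Phi_\epsilon)\chi_j ,
\end{aligned} \tag{4}
$$

where $D_\mu$ is now the full chiral covariant derivative. At $\boldsymbol\pi=0$ one has $D_\mu\Phi_\epsilon=\partial_\mu\sigma+2i\epsilon\sigma\gamma_5a_\mu$. Multiply each invariant by an arbitrary function of $\sigma^2+\boldsymbol\pi^2$ and add its conjugate. The first two in each line give any ${\cal M}_{ij}$ and $Z_{ij}$ allowed by Eq. (3), and the third then adjusts $K_{ij}$ to any allowed function.

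The physical mass and axial-charge matrices are

$$
M=Z^{-1/2}{\cal M}Z^{-1/2},\qquad G=Z^{-1/2}KZ^{-1/2}, \tag{5}
$$

and they also satisfy Eq. (3). We define the *quadratic class* by $Z=1$, $G$ of degree at most two, and $M$ arbitrary. It contains the models of Refs. [5,10]. After the rescaling (5), it accounts for all operators of the form (2) through dimension six.

For $n=2$ the eigenvalues of $M$ are $M_+$ and $-M_-$. We write $\bar M=(M_++M_-)/2$ and $\Delta=M_--M_+$, and abbreviate

$$g_N=g_{ANN},\qquad g=g_{ANN^*},\qquad g_*=g_{AN^*N^*},\qquad T=g_N+g_* .$$

To a symmetric matrix $A=A_0+A_3\rho_3+A_1\rho_1$ we attach the complex number $A_c=A_3+iA_1$. A rotation of the basis multiplies all such numbers by a common phase, and $M_c$ is positive in the mass basis. Hence $M_0=-\Delta/2$, $|M_c|=\bar M$, and

$$
T=2G_0,\qquad w\equiv g_N+ig=G_0+\overline{G_c}\,\frac{M_c}{|M_c|}, \tag{6}
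$$

where the second equation also fixes the phase of the $N^*$ field. We describe the vacuum charges by

$$
t=\frac{g_N(1)+g_*(1)}2,\qquad re^{i\alpha}=\frac{g_N(1)-g_*(1)}2+ig(1). \tag{7}
$$

For illustration we use the inputs of Ref. [5], namely $\bar M(1)=1.237$ GeV, $g_N(1)=1.26$ and $|g(1)|=0.217$. Unless stated otherwise we take $g_*(1)=0$ [7], so that $t=0.63$ and $r=0.67$. Normal nuclear density is represented by $s=0.64$ [14].

## III. General Extension of the Naive Model

For $X=1$, Eq. (3) makes $G$ even and $M$ odd. In the quadratic class, therefore,

$$G(x)=1+s\,[G(1)-1]. \tag{8}$$

Thus $G_0=1-s+st$ and $|G_c|=sr$, and Eq. (6) gives

$$T(x)=2(1-s)+2st , \tag{9}$$

$$|w(x)-(1-s)-st|=sr . \tag{10}$$

These are the only relations. Let smooth charges obeying them, and any smooth positive masses, be given on $x_1\le x\le1$ with $x_1>0$. Take $G_c=sr$ and

$$M_0=-\Delta/2,\qquad M_c=\bar M\,[w-(1-s)-st]/(sr).$$

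Equation (6) then returns the given charges. Below $x_1$ we interpolate $M_\pm$ and $\arg M_c$ smoothly to a Yukawa mass matrix near $x=0$, and we extend to $x<0$ by Eq. (3). By Sec. II the result comes from an invariant Lagrangian.

KJO's naive model is the special case $M(x)=xM(1)$. The phase of $M_c$ is then constant, and

$$g_N(x)-1=s\,[g_N(1)-1],\qquad g(x)=s\,g(1),\qquad \Delta(x)=x\Delta(1). \tag{11}$$

This suppression of $g$ is not a consequence of the assignment. Add a cubic Yukawa term, which has the same dimension as KJO's derivative terms, so that $M_c=x[\bar M(1)+ib(1-s)]$ in the vacuum mass basis. The vacuum masses and charges are unchanged, while

$$
g(x)=s\,\frac{\bar M(1)\,g(1)+b\,(1-s)\,r\cos\alpha}{\sqrt{\bar M(1)^2+b^2(1-s)^2}} . \tag{12}
$$

The slope $dg/d(1-s)$ in vacuum is $-g(1)+b\,r\cos\alpha/\bar M(1)$. For $g(1)>0$ the naive model therefore gives an *enhancement* once $b/\bar M(1)>\tan\alpha\simeq0.34$.

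## IV. General Extension of the Mirror Model

For $X=\rho_3$, Eq. (3) makes $G_0$, $G_3$ and $M_1$ even, and $G_1$, $M_0$ and $M_3$ odd. The invariant mass is $m_0=M_1(0)$. Writing $G_c(1)=re^{i\beta}$, we have in the quadratic class

$$G_0=st,\qquad G_c=1-s+sr\cos\beta+ixr\sin\beta . \tag{13}$$

Equation (6) says that $|w-G_0|=|G_c|$. Expanding the modulus, we find

$$T(x)=2st , \tag{14}$$

$$|w(x)-st|^2=(1-s)^2+s^2r^2+2s(1-s)\,rJ,\qquad J=\cos\beta+\frac r2\sin^2\beta . \tag{15}$$

The content of Eq. (15) is that $J$ does not depend on the density.

These relations are again complete. Let smooth charges obey them on $[x_1,1]$ for some $\beta$, with $w\ne st$, and let any smooth positive masses be given. Take $G$ from Eq. (13), and

$$M_0=-\Delta/2,\qquad M_c=\bar M\,(w-st)/\overline{G_c}. \tag{16}$$

Then $|M_c|=\bar M$ by Eq. (15), and Eq. (6) returns $w$. Below $x_1$ we interpolate as before, now to the mass matrix of Ref. [2]. Any $m_0>0$ may be chosen.

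We next include kinetic mixing without truncating the rescaling (5). The only kinetic term with one meson field occurs in the mirror case, where we take

$$Z=1+zx\rho_1\quad(|z|<1),\qquad K=k_0s+(1+k_3s)\rho_3+\kappa x\rho_1 . \tag{17}$$

KJO's mirror model has $z=0$, and the KLS model has $k_0=k_3=0$. Working in the eigenbasis of $\rho_1$, one finds that $Z^{-1/2}AZ^{-1/2}$ has the components

$$
\hat A_0=\frac{A_0-zxA_1}{1-z^2s},\qquad \hat A_1=\frac{A_1-zxA_0}{1-z^2s},\qquad \hat A_3=\frac{A_3}{\sqrt{1-z^2s}} . \tag{18}
$$

For any mass matrix, Eq. (14) is thus replaced by

$$T(x)=\frac{2(k_0-z\kappa)s}{1-z^2s}=2st\,\frac{1-z^2}{1-z^2s}. \tag{19}$$

The two-meson terms cannot be dropped. If $k_0=k_3=0$, then

$$
(1+g_N)(1+g_*)-g^2=\frac{\det(K+Z)}{\det Z}=-\frac{(\kappa+z)^2s}{1-z^2s}\le0 . \tag{20}
$$

With the empirical $g_N$ and $|g|$ this forces $g_*(1)\le-0.97$. (KLS define $g_*$ with the opposite sign.) Their model therefore cannot give both the observed $\pi N$ width and the small lattice value of $g_*$.

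Finally, take the Yukawa mass matrix ${\cal M}=\lambda_0x+\lambda_3x\rho_3+m_0\rho_1$ with $m_0>0$, as in Refs. [5,8,10]. Equation (6) gives $\bar Mg=G_3M_1-G_1M_3$, and Eq. (18) turns this into

$$
(1-z^2s)^{3/2}\,\bar Mg=(1+k_3s)(m_0-z\lambda_0s)-\lambda_3s\,(\kappa-zk_0s).
$$

The right-hand side is linear in $s$ if $z=0$ or if $k_0=k_3=0$. Its values at $s=0$ and $s=1$ then fix it, so in all three of these models

$$
(1-z^2s)^{3/2}\,\bar M(x)\,g(x)=m_0(1-s)+s\,(1-z^2)^{3/2}\,\bar M(1)\,g(1). \tag{21}
$$

This reproduces the known limit $g\to1$ at restoration [5,8]. The sign of $g(1)$ relative to that limit is physical, but the decay width fixes only $|g(1)|$. There are thus two branches.

## V. Results and Discussions

We first combine Eqs. (9) and (14) into one statement. For any number of doublets, let $T={\rm tr}\,G$ be the sum of the diagonal charges. By Eq. (3), $T$ is even in $x$ and $T(0)=\nu$. If $G$ has degree at most three, $T$ is therefore linear in $s$, and

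$$
\boxed{\;I(x)\equiv\frac{T(x)-x^2\,T(1)}{1-x^2}=\nu\;} \tag{22}
$$

*The charges in vacuum and at any one density determine the number of standard minus mirror doublets.* For $N$ and $N^*$, $I=2$ in the naive case and $I=0$ in the mirror case.

No property of the mass matrix was used. The rule is independent of $m_0$ and of the sign of $g$, and it survives if other mean fields, such as a dilaton, make $M$ density dependent. The equation of state enters only through $x$. A vanishing sum, as found in Ref. [9], is the special case $\nu=0$ with no two-meson couplings.

With the kinetic mixing (17), Eq. (19) gives exactly

$$I(x)=-\frac{2t\,z^2s}{1-z^2s}. \tag{23}$$

This is non-positive for $t\ge0$, which holds for the lattice range of $g_*(1)$. For equal vacuum charges we therefore have

$$T^{\rm naive}(x)-T^{\rm mirror}(x)\ge2(1-x^2). \tag{24}$$

At normal density $T=1.53$ in the naive case and $T\le0.81$ in the mirror case.

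The charge $g_*$ is hard to measure in matter, so we next ask what $g_N$ and $g$ can decide when $g_*$ is known only in vacuum. Suppose that on $[x_1,1]$ they are reproduced by both a naive and a mirror model of the quadratic class, with $g(1)\ne0$. Equation (10) gives $w-st=1-s+sre^{i\alpha(x)}$ with a continuous angle $\alpha(x)$. Hence

$$|w-st|^2=(1-s)^2+s^2r^2+2s(1-s)\,r\cos\alpha(x). \tag{25}$$

Comparison with Eq. (15) shows that $\cos\alpha(x)=J$ is constant. So $\alpha(x)=\alpha$, and the charges follow Eq. (11).

Conversely, suppose they follow Eq. (11). As $\beta$ runs from $0$ to $\pi$, $J$ goes continuously from $1$ to $-1$, so some $\beta$ gives $J=\cos\alpha$. Moreover $w-st\neq0$, because $g\ne0$. Equation (16) then yields a mirror model, with any desired $m_0$, that has the same $M_\pm$, $g_N$ and $g$ on the whole interval. The masses agree, so the Hartree equation for $\sigma_0$ is also the same there.

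We conclude that, *within the quadratic class, the density dependence of $g_{ANN}$ and $g_{ANN^*}$ identifies the assignment unless both $g_{ANN}-1$ and $g_{ANN^*}$ are proportional to $\sigma_0^2$. In that case only $g_{AN^*N^*}$ can decide, and it differs between the assignments by $2(1-x^2)$.* The exceptional curve is precisely the naive prediction of Ref. [5], so observing it would not establish the naive assignment.

The test with $g_N$ and $g$ demands more precision than Eq. (22). For example, the Yukawa mirror model with $z=0$, $m_0=0.7$ GeV and $g(1)>0$ gives $0.51$ for the left-hand side of Eq. (10) at normal density, against $0.43$ on the right.

If the masses are assumed to be of Yukawa form, $g$ alone is informative. For $z=0$ we have $\Delta(x)=x\Delta(1)$ and $\bar M(x)^2=m_0^2+[\bar M(1)^2-m_0^2]s$. With $y=m_0/\bar M(1)$, Eq. (21) becomes

$$g(x)=\frac{y(1-s)+s\,g(1)}{\sqrt{y^2+(1-y^2)s}} . \tag{26}$$

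This solves KJO's mirror model in closed form, and it can be checked directly from their expression for $g_{ANN^*}$. It does not involve $g_*$. Their assumption on $g_*$ is thus unnecessary, and the sensitivity to it reported in Ref. [5] is absent. Eliminating $x$ in favor of the mass splitting, we obtain

$$
p\equiv\left.\frac{d\ln|g|}{d\ln\Delta}\right|_{\rm vacuum}=
\begin{cases}2&\text{(naive)},\\[2pt] 1+y^2-2y/g(1)&\text{(mirror)}.\end{cases} \tag{27}
$$

The table gives $p$, and $g$ at $s=0.64$, for the three values of $m_0$ used by KJO.

| Model | $p$, $g(1)>0$ | $g$, $g(1)>0$ | $p$, $g(1)<0$ | $g$, $g(1)<0$ |
|---|---|---|---|---|
| naive | 2 | 0.139 | 2 | −0.139 |
| mirror, $m_0=0.3$ GeV | −1.18 | 0.278 | 3.29 | −0.063 |
| mirror, $m_0=0.5$ GeV | −2.56 | 0.340 | 4.89 | 0.008 |
| mirror, $m_0=0.7$ GeV | −3.90 | 0.394 | 6.54 | 0.075 |

The positive branch shows KJO's enhancement. On the negative branch the mirror model suppresses $|g|$ *more* than the naive model does. Indeed, by Eq. (21), $g$ vanishes at

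$$
s_*=\frac{m_0}{m_0+(1-z^2)^{3/2}\bar M(1)|g(1)|}\ \ge\ \frac{m_0}{m_0+0.27\ {\rm GeV}} . \tag{28}
$$

For $m_0\ge0.5$ GeV this zero of the $\pi NN^*$ coupling is reached by normal density, in both the KJO and the KLS model.

The negative branch does not need large couplings. With KJO's choice $g_*(1)=-g_N(1)$ and $m_0=0.5$ GeV, Eq. (6) gives $(k_3,\kappa)=(0.24,0.31)$ on the positive branch and $(0.06,0.71)$ on the negative one. Suenaga [10] noticed a second root in his model, which has $\kappa=0$, and discarded it because of a larger two-pion coupling. We impose no such condition.

Equation (27) provides a criterion valid on both branches. For $0<y<1$ and $|g(1)|<1$, the mirror value of $p$ decreases monotonically from 1 on the positive branch and increases monotonically from 1 on the negative one. *Within the Yukawa mirror model with $z=0$, the single number $p$ determines both $m_0$ and the branch.* It equals the naive value only for $g(1)<0$ and $m_0=0.13$ GeV. For every $m_0\ge0.3$ GeV one has $|p-2|>1.2$.

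It remains to examine couplings with more meson fields. Let $T=\nu+\sum_{k\ge1}T_ks^k$, with $|T_k|\le c\,q^{k-1}$ and $q<1$. Substituting in Eq. (22) and summing the geometric series gives

$$
I-\nu=-\sum_{k\ge2}T_k\,(s+\dots+s^{k-1}),\qquad |I-\nu|\le\frac{c\,sq}{(1-q)(1-sq)} . \tag{29}
$$

The assignment is correctly identified whenever the bound is below 1. In the quadratic class $T_1=2t-\nu$ is $1.26$ or $-0.74$. Taking $c=1.5$ and $q=0.4$, the bound is $0.86$ at normal density. Under this assumption on the coefficients, the sum rule identifies the assignment to all orders.

Some such assumption is unavoidable, and the loss of resolution without it can be found exactly. Compare KJO's naive model with any mirror model whose $G$ has degree at most $2j+1$, where $j\ge1$, on the interval $[x_1,1]$. The difference of the traces is a polynomial of degree at most $j$ in $s$, equal to 2 at $s=0$.

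We use the extremal property of the Chebyshev polynomial $C_j$ [15]: a polynomial of degree at most $j$ that is bounded by 1 on $[-1,1]$ is bounded by $C_j(\ell)$ at any $\ell>1$. The map $\ell(s)=(1+x_1^2-2s)/(1-x_1^2)$ sends our interval onto $[-1,1]$. Therefore

$$
\max_{x_1\le x\le1}\left|T^{\rm naive}-T^{\rm mirror}\right|\ \ge\ \delta_j\equiv\frac2{C_j(\ell(0))}=\frac4{u^j+u^{-j}},\qquad u=\frac{1+x_1}{1-x_1}. \tag{30}
$$

This bound is attained. In the $x$-independent eigenbasis of the naive matrix (8), define

$$G'=G-\delta_j\,C_j(\ell(s))\,{\rm diag}(0,1).$$

This matrix is diagonal and even, and $G'(0)=\rho_3$, so it is a mirror coupling. Keep the naive $M$ on $[x_1,1]$ and interpolate below $x_1$ as in Sec. IV. The two models then have identical masses on the interval, and no axial charge differs by more than $\delta_j$.

For $x_1=0.8$ one finds $\delta_1=0.44$, $\delta_2=0.049$ and $\delta_3=0.0055$. Equation (30) is a quantitative, finite-density form of the observation of Ref. [6]. It also shows that, if the coefficients are unrestricted, Eq. (22) already works at the highest order that leaves a sizable separation at nuclear density.

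To summarize, we have derived the complete in-medium relations among the axial charges for both assignments, with an arbitrary non-derivative interaction. The direction in which $g_{ANN^*}$ changes does not identify the assignment. The sum rule (22) does, and so does the pair $(g_{ANN},g_{ANN^*})$ away from one exceptional curve. With Yukawa masses, the exponent (27) also measures $m_0$. These results concern the Hartree-level charges. Particle-hole corrections to the current, operators with more derivatives and explicit symmetry breaking in the baryon couplings are not included, and they would have to be controlled in a comparison with nuclear data.
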